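# Sparse expansion with bounded synapses makes max-margin learning Bayes optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perceptron learning a noisy rule can generalize better if it is expanded during learning and pruned afterwards. The best such scheme analyzed so far adds Gaussian stochastic units, and at large width it reduces to a slack support vector machine (SVM). We show that a deterministic sparse expansion does strictly better when its transient synapses saturate. We prove that max-margin learning on a very sparse random hidden layer acts on the retained weights as the minimization of a convex loss, which is set by the distribution of synaptic bounds. For every positive measurement density and noise level, an explicit distribution brings the pruned network within $O(\beta^{-1/2}\log\beta)$ of the Bayes-optimal generalization error, where $\beta$ is the expansion factor. Stochastic expansions remain a fixed distance above this error, whatever their width, variance and bounds. The results extend to other log-concave noise, where the ratio of the two excess errors can be arbitrarily large.

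## I. Introduction

Many neural circuits project their inputs onto a large population of sparsely active cells. Theories of this architecture usually emphasize the representation it creates, in which patterns are easier to separate [2,3]. Circuits also add and remove synapses as they learn, and each synapse has a limited range of strengths, a constraint mostly studied as a limit on memory [4]. This raises the question of how much a circuit can gain from structure that is present only during learning.

Steinberg, Advani and Sompolinsky [1] studied this question for a perceptron learning from a noisy teacher. They added random units to the student, trained it by max-margin classification, and removed the added units. Their replica theory showed that generalization improves when the added units are stochastic and Gaussian, and that infinitely many such units act as the slack variables of an SVM. They studied deterministic hidden layers by simulation. These performed worse than the stochastic model and approached it as they became sparser.

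In this work we find the best performance that expansion and pruning can give. We use the deterministic architecture of Ref. [1], make it very sparse, and give each transient synapse a random bound. The network fits every noisy label. After pruning, its error approaches the Bayes-optimal value, which no learning rule can improve. We also prove that all Gaussian stochastic expansions and all squared-slack SVMs stay uniformly above that value. A sufficiently wide sparse network therefore outperforms all of them at once, which reverses the ordering found in Ref. [1].

Our analysis connects two lines of research. The first concerns interpolating classifiers. Max-margin learning has been solved rigorously for Gaussian features [5], and the solution is universal over classes of random features [6]. Private extra coordinates are a classical way to produce squared slack variables [7], and Shamir proved that high-dimensional extra coordinates generically lead to a weighted squared hinge loss [8]. In regression, Barzilai and Shamir found that an $\ell_p$ norm with $p>1$ on dense extra coordinates still gives an effectively quadratic loss, whereas $p=1$ can give a harmful $\ell_\infty$ loss [9].

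The second line concerns optimal learning. The Bayes error of the perceptron was computed in Ref. [10] and established rigorously in Ref. [11]. It can be reached by explicitly minimizing a specially designed loss [12–14]; see also Ref. [15]. We take that loss from these works. Our contribution is to show that max-margin learning in a random network, built without reference to the labels, can implement it, and that stochastic expansions cannot.

Section II defines the model. Section III gives the theory of the sparse network, shows that it is optimal, and compares it with stochastic expansion. Section IV treats other kinds of label noise, and Section V discusses implications and limitations. Proofs are in the appendices.

## II. Sparse expansions with bounded synapses

The teacher has weights $e\in\mathbb R^{N_0}$ with independent $\mathcal N(0,1/N_0)$ entries. It labels $P=\alpha_0N_0$ independent standard Gaussian inputs by

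$$y^\mu=\operatorname{sign}(e\cdot x^\mu+\epsilon^\mu),\qquad \epsilon^\mu\sim\mathcal N(0,\sigma_{out}^2),\quad \sigma_{out}>0. \tag{2.1}$$

All limits are taken as $N_0\to\infty$ with $\alpha_0$ fixed. We write $\langle\cdot\rangle$ for averages, $\zeta$ for a standard Gaussian variable and $[x]_+=\max(x,0)$. The matrix $\bar X$ has rows $\bar x^\mu=y^\mu x^\mu$. A perceptron whose weights make an angle of cosine $R$ with the teacher has limiting generalization error

$$E_g(R)=\frac1\pi\arccos\frac{R}{\sqrt{1+\sigma_{out}^2}}. \tag{2.2}$$

The oracle error $E_{\min}=E_g(1)$ cannot be reached at finite $\alpha_0$. To describe what can be reached, define

$$Z_q(U)=\Pr\!\big(U+\sqrt{1-q}\,\zeta+\epsilon>0\big),\qquad \psi_q=\frac{Z_q'}{Z_q},\qquad I(q)=2\Big\langle \frac{Z_q'(\sqrt q\,\zeta)^2}{Z_q(\sqrt q\,\zeta)}\Big\rangle, \tag{2.3}$$

and let $q\in(0,1)$ be the unique solution of

$$\frac{q}{1-q}=\alpha_0 I(q). \tag{2.4}$$

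Every student computed from the training set has $R\le\sqrt q+o(1)$ in probability (see Ref. [11] and Appendix B). The Bayes error is $E_B=E_g(\sqrt q)$.

We expand the student with $N_+=(\beta-1)N_0$ hidden units,

$$S_j^\mu=\Theta\big(J_j\cdot x^\mu/\sqrt{N_0}-T\big),\qquad \Pr(\zeta>T)=f, \tag{2.5}$$

where the $J_{ji}$ are fixed independent standard Gaussians. We take the sparsity to be $f=c/P$. Each unit then responds to about $c$ training examples, and each example activates about $k=fN_+$ units. The numbers $c$, $k$ and $\beta$ stay finite as $N_0\to\infty$.

The output synapse $v_j$ of unit $j$ has a bound $b_j\in[0,\infty]$, drawn independently of everything else. Given a gain $D>0$ and a margin $\kappa>0$, we set $\lambda=D/k$ and solve

$$\min_{w,v}\ \frac{N_0}{2}\|w\|^2+\frac\lambda2\|v\|^2\quad\text{s.t.}\quad y^\mu\Big[w\cdot x^\mu+\lambda\sum_j(S_j^\mu-f)v_j\Big]\ge\kappa,\quad |v_j|\le b_j. \tag{2.6}$$

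Without the bounds, this is a rescaling of the max-margin problem of Ref. [1] for the deterministic network, with activity amplitude $A^2=(1-f)D/(\beta-1)$. With the bounds it is still a convex quadratic program. After learning we prune the hidden layer and keep only the optimal direct weights $\hat w$. If Eq. (2.6) is infeasible we set $\hat w=0$ and $R=0$.

## III. Theory of learning with a sparse expansion

### A. The loss implemented by the expansion

Let $a^\mu\ge0$ be the Lagrange multiplier of example $\mu$. A unit that responds only to this example has a weight of magnitude about $\min(a^\mu,b_j)$. If $c$ is small and $k$ is large, we therefore expect the hidden layer to supply a slack $\xi(a^\mu)$, where

$$\xi(a)=D\,\langle\min(a,b)\rangle_b. \tag{3.1}$$

Suppose that $d=D\Pr(b=\infty)>0$. Then $\xi$ is invertible, and we can define a convex loss and its minimizer by

$$a(u)=\xi^{-1}([\kappa-u]_+),\qquad \ell(u)=\int_u^\infty a(u')\,du', \tag{3.2}$$

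$$w^\circ=\arg\min_w\ \frac{N_0}{2}\|w\|^2+\sum_\mu\ell(\bar x^\mu\cdot w). \tag{3.3}$$

The following theorem turns this picture into a bound at finite expansion.

**Theorem 1.** *Suppose that $\xi(a)\le K(1+a)$ for $a\ge0$, with $K\ge1$. There are constants $c_0,C>0$, depending only on $\alpha_0$, a lower bound on $d$ and an upper bound on $a(0)$, with the following property. If $c\le c_0$ and $\lambda\le c_0$, then Eq. (2.6) is feasible on an event $\mathcal G$ whose probability tends to one, and*

$$\limsup_{N_0\to\infty}\big\langle \|\hat w-w^\circ\|^2\,\mathbf 1_{\mathcal G}\big\rangle\le C\,(K^2c^2+K\lambda). \tag{3.4}$$

The first term comes from units shared between examples, and the second from fluctuations in the set of units an example activates. The proof, in Appendix A, includes the correlations induced by $J$ and the examples that activate no hidden unit.

### B. Reaching the Bayes error

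Set $\chi=1-q$, with $q$ given by Eq. (2.4). The optimal loss $\ell_*$ of Refs. [13,14] has $\ell_*'=-a_*$, where

$$a_*\big(U+\chi\psi_q(U)\big)=\psi_q(U). \tag{3.5}$$

Bounded synapses can only produce a concave $\xi$, and hence a convex $a(u)$. The optimal loss satisfies this condition, because $\psi_q$ is a rescaled inverse Mills ratio, which is convex [16].

The loss $\ell_*$ is positive at every margin, so we truncate it. For small $\delta>0$, let $\kappa>0$ solve $a_*(\kappa)=\delta\kappa$, and choose

$$N_+=\frac{P}{\delta^4},\qquad f=\frac\delta P,\qquad D=\frac1\delta,\qquad \Pr\big(b>a_*(u)-\delta u\big)=\frac{\delta}{\delta+|a_*'(u)|}\quad(u\le\kappa). \tag{3.6}$$

The remaining probability is placed at $b=0$. These choices give $a(u)=[a_*(u)-\delta u]_+$ in Eq. (3.2).

**Theorem 2.** *Fix $\alpha_0>0$ and $\sigma_{out}>0$. For all sufficiently large $\beta$, the network in Eq. (3.6) classifies every training example correctly with probability tending to one. After pruning,*

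$$E_B\le\liminf_{N_0\to\infty}\langle E_g\rangle\le\limsup_{N_0\to\infty}\langle E_g\rangle\le E_B+C\,\frac{\log\beta}{\sqrt\beta}, \tag{3.7}$$

*where $C$ depends only on $\alpha_0$ and $\sigma_{out}$.*

The proof is in Appendix B.

### C. Comparison with stochastic expansion and slack regularization

In the stochastic network of Ref. [1], the added activities are independent Gaussians of variance $\sigma_{in}^2$. We allow this network to have bounds too, drawn independently from any fixed distribution. After rescaling, it solves

$$\min_{w,v}\ \|w\|^2+\frac{\|v\|^2}{\sigma_{in}^2}\quad\text{s.t.}\quad y^\mu(w\cdot x^\mu+v\cdot\tilde x^\mu)\ge1,\quad |v_j|\le \frac{b_j}{\sqrt{N_0}}, \tag{3.8}$$

where the $\tilde x^\mu\in\mathbb R^{N_+}$ are standard Gaussian.

Let $t=s\operatorname{sign}(s+\epsilon)$, where $s$ is standard Gaussian, and let $g$ be an independent standard Gaussian. Write $m$ and $\rho$ for the components of $w$ along and orthogonal to the teacher, and $n=\|v\|$. Appendix C shows that these order parameters converge to the solution of

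$$\min_{m,\ \rho\ge0,\ n\ge0}\ m^2+\rho^2+\frac{n^2}{\sigma_{in}^2}\quad\text{s.t.}\quad \mathcal F(m,\tau)\le\rho+L(n),\qquad\tau=\sqrt{\rho^2+n^2}, \tag{3.9}$$

where

$$\mathcal F(m,\tau)=\sqrt{\alpha_0\langle[1-mt-\tau g]_+^2\rangle},\qquad L(n)=\inf_{z>0}\Big\{\frac{zn^2}{2}+(\beta-1)\Big\langle\max_{|x|\le b}\Big(\zeta x-\frac{zx^2}2\Big)\Big\rangle\Big\}.$$

This holds when the network is *below capacity*, meaning that the constraint in Eq. (3.9) can be satisfied strictly. Without bounds, $L(n)=n\sqrt{\beta-1}$. The condition is then $\alpha_0<\beta/\min_m\langle[-mt-g]_+^2\rangle$, which is linear in $\beta$ as found in Ref. [1]. The slack SVM, with loss $[1-u]_+^2/2D$ in Eq. (3.3), is described by Eq. (3.9) with $\tau=\rho$, $L(n)=n$ and $\sigma_{in}^2=D$.

In every case the constraint contains the same rectified linear function, whatever the bounds. Its best possible match to $\psi$ is measured by

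$$I_H=\sup_{0<q'\le q,\ \kappa'>0}\frac{\langle[\kappa'-U]_+\psi_{q'}(U)\rangle^2}{\langle[\kappa'-U]_+^2\rangle},\qquad U=q't+\sqrt{q'(1-q')}\,g. \tag{3.10}$$

**Theorem 3.** *Let $R_H=\sqrt{\alpha_0I_H/(1+\alpha_0I_H)}$. Then $R_H<\sqrt q$. The limiting overlap is at most $R_H$ for every pruned stochastic network below capacity, with any $\beta$, $\sigma_{in}$ and distribution of bounds, and for the slack SVM with any $D$.*

The gap $E_g(R_H)-E_B$ is positive and depends only on $\alpha_0$ and $\sigma_{out}$. Once the last term of Eq. (3.7) is smaller than this gap, the sparse network beats all of these students.

Both ingredients matter. Theorem 3 shows that bounds do not close the gap for Gaussian units. If instead we remove the bounds from the sparse network, then $\xi(a)=Da$. By Theorem 1, its limit as $c\to0$ and $k\to\infty$ is a slack SVM, so the gap remains.

## IV. Extensions

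We now let the label noise be $\epsilon=\eta\zeta+\epsilon'$, where $\eta>0$ and $\epsilon'$ is independent of $\zeta$ and has a symmetric log-concave density. Equations (2.3) and (2.4) still apply, with $q$ the solution that maximizes the replica symmetric potential of Ref. [11]. We assume that this maximizer is unique, which holds for almost every $\alpha_0$ [11].

The function $a_*$ need no longer be convex. We therefore allow a convex cost $\Gamma_j(v_j)$ in place of $v_j^2/2$ and the bound in Eq. (2.6).

**Theorem 4.** *For this noise the following hold.*

*(i) A sparse network with two types of synaptic cost satisfies Theorem 2 with excess error $C\beta^{-1/3}$.*

*(ii) Theorem 3 holds unchanged.*

*(iii) Let $\epsilon'$ be uniform on $[-1,1]$. There are absolute constants $c_2,C>0$ such that, for $\eta\le c_2$ and $\alpha_0\ge1/c_2$, every student in Theorem 3 has limiting error obeying the first inequality below, while $E_B$ obeys the second:*

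$$E_g-E_{\min}\ge\frac{c_2}{\alpha_0},\qquad E_B-E_{\min}\le\frac{C}{\alpha_0\log\big[1/(\eta^2+\alpha_0^{-1})\big]}. \tag{4.1}$$

When the noise distribution has sharp edges, sparse expansion can thus reduce the excess error by an arbitrarily large factor. Parts (i) and (ii) are proved in Appendices B and C, and part (iii) in Appendix D.

## V. Discussion

We have shown that expansion and pruning can reach the information-theoretic limit of learning from a noisy perceptron. Sparsity does more here than decorrelate the hidden layer. In a Gaussian layer each synapse feels the sum of the multipliers of all examples, and its saturation cannot be tied to any one of them. In a very sparse layer an active synapse typically feels a single multiplier, so its nonlinearity shapes the loss for that example.

The result has several limitations. The bounds are tuned to $\alpha_0$ and the noise, as the optimal $\sigma_{in}$ is in Ref. [1]. The sparsity $f\sim1/P$ is much more extreme than in the simulations of that work, and we have not optimized the dependence on $\beta$. Theorem 3 does not cover deterministic layers with fixed $f$, although they too cannot fall below $E_B$. Finally, we have not evaluated the gap numerically. For Gaussian noise we expect it to be small, since tuned standard losses come very close to the Bayes error in the noiseless problem [14]. The provably large gains are those of Theorem 4.

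It would be interesting to determine how performance changes as $c$ grows, and whether a local plasticity rule can learn a suitable distribution of bounds.

## Appendix A: Reduction of the sparse network to a loss

We prove Theorem 1 for any symmetric noise and a wider class of synapses. Each synapse has an independent random *response* $\theta$, which is odd, nondecreasing and 1-Lipschitz. Its cost is $\Gamma(v)=\sup_h[hv-\int_0^h\theta]$, so $\Gamma(v)-hv$ is minimized at $v=\theta(h)$. A bound $b$ corresponds to $\theta(h)=\operatorname{sign}(h)\min(|h|,b)$.

Call a synapse *free* if $\theta(h)=h$. Set $d=D\Pr(\text{free})$ and $\xi(h)=D\langle\theta(h)\rangle$. The function $\xi$ is odd and has slope between $d$ and $D$.

### 1. The training set

Let $u^\mu=\bar x^\mu\cdot w^\circ$ and $a^\mu=a(u^\mu)$, so that $N_0w^\circ=\bar X^Ta$. For some $c_1=c_1(\alpha_0)>0$, the following hold with probability tending to one.

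1. $\|\bar X\|\le C\sqrt{N_0}$, and every set of at most $c_1N_0$ rows has smallest singular value at least $\sqrt{N_0}/2$.
2. $|x^\mu\cdot x^\nu/N_0-\delta_{\mu\nu}|\le C\sqrt{\log N_0/N_0}$ for all $\mu,\nu$.
3. $\sum_\mu(a^\mu)^2\le CP$, and $\bar h=f\sum_\mu a^\mu y^\mu$ satisfies $|\bar h|\le P^{-1/4}$.

Row signs do not change singular values. For $c_1\le1/16$, a given set of rows therefore violates property 1 with probability at most $e^{-N_0/32}$, by the standard Gaussian singular value bound. For small $c_1$ there are at most $e^{N_0/64}$ such sets. Property 2 is also a union bound.

For property 3, strong convexity of Eq. (3.3) gives $N_0\|w^\circ\|\le a(0)\|\bar X^T\mathbf 1\|\le CN_0$, and $a^\mu\le a(0)+|u^\mu|/d$. By symmetry of the noise, the labels are uniform signs independent of $\bar X$. Given $\bar X$, the variable $\bar h$ thus has mean zero and variance $f^2\|a\|^2=O(1/P)$.

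Fix a training set with these properties. Averages below are over the hidden units, which are then independent and identically distributed. For any $p\le3$ distinct examples, uniformly in their choice,

$$\Pr(S^{\mu_1}=\dots=S^{\mu_p}=1)=(1+o(1))f^p. \tag{A1}$$

Indeed, the covariance of their Gaussian input currents lies between $(1\pm\varepsilon)$ times the identity, with $\varepsilon=O(\sqrt{\log N_0/N_0})$. Comparing densities bounds the probability above and below by $(1+O(\varepsilon))\Pr(\zeta>T/\sqrt{1\pm\varepsilon})^p$. Since $T^2=O(\log N_0)$, we have $\varepsilon T^2\to0$, and Eq. (A1) follows.

### 2. Correcting the margins

Let $\mathcal M(w,v)\in\mathbb R^P$ be the vector of margins on the left of the constraints in Eq. (2.6).

**Lemma 1.** *With probability tending to one, for every $r\in\mathbb R^P$ there is a pair $(\Delta w,\Delta v)$, with $\Delta v$ supported on free synapses, such that $\mathcal M(\Delta w,\Delta v)=r$ and $N_0\|\Delta w\|^2+\lambda\|\Delta v\|^2\le C\|r\|^2$.*

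*Proof.* Let $n_\mu$ count the free units that respond to example $\mu$ and to no other. By Eq. (A1), for $c\le1/5$ this binomial variable has mean at least $3d/(4\lambda)$.

Let $B=\{\mu:n_\mu<d/(2\lambda)\}$. Chebyshev's inequality gives $\langle|B|\rangle\le12\lambda P/d$, which is at most $c_1N_0/2$ for small $\lambda$. Resampling one unit changes $|B|$ by at most one, so its variance is $O(N_+)=O(N_0)$. Hence $|B|\le c_1N_0$ with probability tending to one.

Let $\Delta w$ be the least-norm solution of $\bar x^\mu\cdot\Delta w=r^\mu$ for $\mu\in B$. Property 1 gives $N_0\|\Delta w\|^2\le4\|r\|^2$. The remainder $r'=r-\bar X\Delta w$ vanishes on $B$ and satisfies $\|r'\|\le C\|r\|$.

For $\mu\notin B$, set $\Delta v_j=y^\mu r'^\mu/(\lambda n_\mu)$ on the $n_\mu$ units counted above, and set all other $\Delta v_j$ to zero. Then $\lambda\|\Delta v\|^2\le2\|r'\|^2/d$, and

$$\mathcal M(\Delta w,\Delta v)=r-f\,y\,(y\cdot r').$$

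The last term has norm at most $fP\|r'\|\le Cc\|r\|\le\|r\|/2$ for small $c$. The linear map $r\mapsto\mathcal M(\Delta w,\Delta v)$ thus has an inverse of norm at most 2. Applying the construction to the preimage of $r$ proves the lemma. ∎

### 3. An approximate solution

Define $h_j=\sum_\nu a^\nu y^\nu(S_j^\nu-f)$ and $v_j^\circ=\theta_j(h_j)$. Since $u^\mu+\xi(a^\mu)=\max(u^\mu,\kappa)$,

$$\mathcal M(w^\circ,v^\circ)^\mu=\max(u^\mu,\kappa)+r^\mu,\qquad r^\mu=\lambda\sum_j(S_j^\mu-f)\,\theta_j(y^\mu h_j)-\xi(a^\mu). \tag{A2}$$

Using $\lambda N_+=D/f$, the mean of the residual is

$$\langle r^\mu\rangle=f^{-1}\langle S^\mu\xi(y^\mu h)\rangle-\xi(a^\mu)-\langle\xi(y^\mu h)\rangle.$$

Because $\xi$ is Lipschitz and $\bar h\to0$, we may replace $h$ by $h'=\sum_\nu a^\nu y^\nu S^\nu$ at a cost of $o(1)$. If the unit responds only to $\mu$, then $y^\mu h'=a^\mu$. The growth bound on $\xi$ therefore gives

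$$S^\mu|\xi(y^\mu h')-\xi(a^\mu)|\le K\sum_{\nu\ne\mu}S^\mu S^\nu(2+2a^\mu+a^\nu),\qquad |\xi(h')|\le K\sum_\nu S^\nu(1+a^\nu).$$

Equation (A1) and property 3 now yield $|\langle r^\mu\rangle|\le(CKc+o(1))(1+a^\mu)$.

For the variance, note that $\theta(h)^2\le|h|\,|\theta(h)|$. Averaging over $\theta$ gives $D\langle\theta(h)^2\rangle_\theta\le|h|\,\xi(|h|)\le2K(1+h^2)$. Expanding $h^2$ and using Eq. (A1) gives $\langle h^2\rangle\le C$ and $\langle S^\mu h^2\rangle\le Cf(1+(a^\mu)^2)$. By independence of the units,

$$\operatorname{Var}r^\mu\le\frac{2K\lambda}{f}\big\langle(S^\mu+f^2)(1+h^2)\big\rangle\le CK\lambda\,(1+(a^\mu)^2).$$

Summing over examples,

$$\langle\|r\|^2\rangle\le CP\,(K^2c^2+K\lambda)+o(P). \tag{A3}$$

### 4. Distance to the exact solution

Let $\mathcal E(w,v)=\frac{N_0}2\|w\|^2+\lambda\sum_j\Gamma_j(v_j)$ and $\mathcal L=\mathcal E-a\cdot(\mathcal M-\kappa\mathbf 1)$. By construction $(w^\circ,v^\circ)$ minimizes $\mathcal L$. Call the minimum $\mathcal L^\circ$.

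Apply Lemma 1 to $-r$ and add the correction to $(w^\circ,v^\circ)$. The resulting point $(w',v')$ has margins $\max(u^\mu,\kappa)$, so it is feasible. Its constraints are tight wherever $a^\mu>0$, so $\mathcal E=\mathcal L$ at this point. Since $\mathcal L$ is exactly quadratic in $w$ and the free synapses,

$$\mathcal E(w',v')=\mathcal L^\circ+\tfrac12\big(N_0\|\Delta w\|^2+\lambda\|\Delta v\|^2\big)\le\mathcal L^\circ+C\|r\|^2.$$

The exact solution satisfies

$$\mathcal L^\circ+\tfrac{N_0}2\|\hat w-w^\circ\|^2\le\mathcal L(\hat w,\hat v)\le\mathcal E(\hat w,\hat v)\le\mathcal E(w',v').$$

Thus $\|\hat w-w^\circ\|^2\le C\|r\|^2/N_0$, and Eq. (A3) proves Theorem 1. ∎

## Appendix B: Calculation of the generalization error

We treat the noise of Section IV together with the Gaussian case, for which $\epsilon'=0$ and $\eta=\sigma_{out}$. Constants may depend on $\alpha_0$ and the noise. We use two published results.

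**Fact 1** [11]. A maximizer $q$ of the replica symmetric potential solves Eq. (2.4). If it is unique, then a sample $e'$ from the posterior satisfies $|e\cdot e'|\to q$ in probability.

**Fact 2** ([14], Theorem 2.2, and [15], Theorem 3.1). Let $\ell$ be convex, twice differentiable, bounded below and integrable against the Gaussian, with $\ell'(0)\ne0$. Let $U=mt+\rho g$, and define $G(U)$ by $G=-\ell'(U+\chi G)$. The equations

$$\alpha_0\langle tG\rangle=m,\qquad\alpha_0\chi^2\langle G^2\rangle=\rho^2,\qquad-\alpha_0\chi\langle gG\rangle=\rho(1-\chi) \tag{B1}$$

have a unique solution with $\rho,\chi>0$. The minimizer in Eq. (3.3) satisfies $w\cdot e\to m$ and $\|w\|^2\to m^2+\rho^2$ in probability.

### 1. Uniqueness for Gaussian noise

Let $\phi$ and $\Phi$ be the Gaussian density and distribution function. The ratio $\psi_0=\phi/\Phi$ is convex, and $-1<\psi_0'<0$ [16]. With $V=1-q+\sigma_{out}^2$ and $W(x)=\phi(x)^2/[\Phi(x)\Phi(-x)]$, Eq. (2.4) reads

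$$\alpha_0=\frac{q+q\sigma_{out}^2/(1-q)}{\langle W(\sqrt{q/V}\,\zeta)\rangle}.$$

The function $W$ is even, and $(\log W)'=-2x+\psi_0(-x)-\psi_0(x)<0$ for $x>0$. The right side therefore increases strictly from $0$ to $\infty$ as $q$ goes from $0$ to $1$. The solution is unique, so Fact 1 applies at every $\alpha_0$.

### 2. The optimal loss

The function $Z_q$ is log-concave, and it is the convolution of a nonnegative function with a Gaussian of variance $\chi+\eta^2$. Hence

$$\psi_q>0,\qquad-\frac1{\chi+\eta^2}\le\psi_q'\le0,\qquad\psi_q(+\infty)=0.$$

Equation (3.5) thus defines a smooth positive function on $\mathbb R$, with

$$a_*'=\frac{\psi_q'}{1+\chi\psi_q'}\in[-\eta^{-2},0]. \tag{B2}$$

The loss $\ell_*(u)=\int_u^\infty a_*$ satisfies the hypotheses of Fact 2. At $\chi=1-q$ it has $G=\psi_q$.

Let $U=qt+\sqrt{q\chi}\,g$. This variable has the law of $y\omega$, where $\omega\sim\mathcal N(0,q)$, $s=\omega+\sqrt\chi\,\zeta$ and $y=\operatorname{sign}(s+\epsilon)$. Its density is $2Z_q(U)$ times the $\mathcal N(0,q)$ density. Gaussian integration by parts in $\zeta$ gives

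$$\langle t-U\,|\,U\rangle=\chi\psi_q(U). \tag{B3}$$

Since $Z_q'$ is even, we also have $\langle U\psi_q\rangle=0$ and $\langle\psi_q^2\rangle=-\langle\psi_q'\rangle=I(q)$. It follows that $\langle t\psi_q\rangle=\chi I(q)$ and $\langle g\psi_q\rangle=-\sqrt{q\chi}\,I(q)$. Because $\alpha_0\chi I(q)=q$, the values $m=q$, $\rho=\sqrt{q\chi}$ and $\chi=1-q$ solve Eq. (B1). The minimizer $w_*$ for the loss $\ell_*$ therefore obeys

$$w_*\cdot e\to q,\qquad\|w_*\|^2\to q. \tag{B4}$$

### 3. Overlap of an arbitrary student

**Lemma 2.** *If the unit vector $z$ is a function of the training set and independent randomness, then $z\cdot(e-w_*)\to0$ in probability.*

*Proof.* Draw $M$ independent posterior samples $e_i$, and set $\Delta_i=e_i-w_*$. Given the data, each has the same law as the teacher. Fact 1 and Eq. (B4) give $\|\Delta_i\|^2\to1-q$ and $\Delta_i\cdot\Delta_j\le o(1)$ for $i\ne j$. Hence $\|\sum_i\Delta_i\|^2\le M+o(1)$ in probability.

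Suppose that $z\cdot(e-w_*)>\varepsilon$ with probability at least $p>0$ along a subsequence. By Jensen's inequality, all $M$ samples satisfy this inequality with probability at least $p^M$. On that event $\|\sum_i\Delta_i\|^2\ge M^2\varepsilon^2$, which is a contradiction for $M>\varepsilon^{-2}$. The same argument applies to $-z$. ∎

Every student thus has $R=\sqrt q\cos\angle(\hat w,w_*)+o(1)$ in probability. Since $1-\cos\angle(\hat w,w_*)\le2\|\hat w-w_*\|^2/\|w_*\|^2$,

$$\sqrt q-C\|\hat w-w_*\|^2-o(1)\le R\le\sqrt q+o(1). \tag{B5}$$

Differentiating the Gaussian average that defines $E_g$ with respect to the correlation gives

$$E_g'(R)=-\sqrt{2/\pi}\;Z_{R^2}'(0), \tag{B6}$$

where $Z'_{R^2}(0)$ is the density of $\epsilon+\sqrt{1-R^2}\,\zeta$ at zero. So $E_g$ is strictly decreasing and Lipschitz. This proves the lower bound in Eq. (3.7).

### 4. Choice of synapses

For $0<\delta\le1$, let $a(u)=[a_*(u)-\delta u]_+$ and $D=1/\delta$. Then $a(0)=a_*(0)$. We also have $|a(u)-a_*(u)|\le\delta|u|$, because $a_*(u)\le\delta\kappa\le\delta u$ for $u\ge\kappa$. Evaluating the gradient of Eq. (3.3) at $w_*$ and using strong convexity,

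$$N_0\|w^\circ-w_*\|\le\delta\|\bar X\|^2\|w_*\|\le C\delta N_0 \tag{B7}$$

with probability tending to one.

The slack function required by Eq. (3.2) is $\xi(a(u))=\kappa-u$ for $u\le\kappa$. Its slope is $1/(\delta+|a_*'(u)|)$, which lies between $d_0=1/(\delta+\eta^{-2})$ and $D$. Both $a(0)$ and the lower bound on $d_0$ are independent of $\delta$. For any synapses that realize $\xi$ with $d\ge d_0$, Theorem 1 and Eqs. (B5)–(B7) give

$$\limsup_{N_0\to\infty}\langle E_g\rangle\le E_B+C\,(\delta^2+K^2c^2+KD/k). \tag{B8}$$

*Gaussian noise.* Here $\psi_q(U)=V^{-1/2}\psi_0(U/\sqrt V)$ is convex, so $a_*$ is convex by Eq. (B2). Thus $\xi$ is concave, and $\Pr(b>a)=\xi'(a)/D$ defines a distribution. This is the distribution in Eq. (3.6). It satisfies Eq. (3.1) and has $d\ge d_0$.

The tangent to $\xi$ at $a_*(0)$ gives $\xi(a)\le\kappa+a/|a_*'(0)|$. The function $a_*$ has a Gaussian tail at $+\infty$, so $\kappa\le C\sqrt{\log(1/\delta)}$ for small $\delta$. We may therefore take $K=C\sqrt{\log(1/\delta)}$. Equation (3.6) has $c=\delta$ and $k=\delta^{-3}$, so the excess in Eq. (B8) is $O(\delta^2\log(1/\delta))$. Since $\beta-1=\alpha_0\delta^{-4}$, Theorem 2 follows. ∎

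*General noise.* Make each synapse free with probability $d_0/D$. Otherwise give it the response $\theta(a)=(\xi(a)-d_0a)/(D-d_0)$, extended as an odd function. This response is nondecreasing and 1-Lipschitz, and $D\langle\theta\rangle=\xi$. Take $K=D$, $c=\delta^2$ and $k=\delta^{-4}$. The excess is $O(\delta^2)$ and $\beta-1=\alpha_0\delta^{-6}$, which proves Theorem 4(i). ∎

## Appendix C: Mean field equations for stochastic expansions

### 1. Convergence of the order parameters

We use the convex Gaussian min-max theorem [17]. Consider a min-max value $\Phi_1$ over compact sets, whose objective is $a\cdot Gz$ plus a continuous function, with $G$ a standard Gaussian matrix. Let $\Phi_2$ be the value when $a\cdot Gz$ is replaced by $\|z\|\,g\cdot a+\|a\|\,h\cdot z$, with $g,h$ standard Gaussian vectors. Then $\Pr(\Phi_1<x)\le2\Pr(\Phi_2\le x)$. For convex sets and a convex-concave objective, also $\Pr(\Phi_1>x)\le2\Pr(\Phi_2\ge x)$. Minimization variables that do not multiply $G$ do not affect the comparison.

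Write $w=me/\|e\|+w_\perp$ and $z=(w_\perp,v)$, so that $\|z\|=\tau$. The margins in Eq. (3.8) are $mt+Gz$. Here $G$ is standard Gaussian and independent of the vector $t$ of signed teacher projections. A compact set contains a point satisfying these constraints exactly when the minimum over that set of

$$\max_{a\ge0,\ \|a\|\le1}N_0^{-1/2}\,a\cdot(\mathbf 1-mt-Gz)$$

is zero. After the replacement, with probability tending to one, this maximum equals

$$\Big[N_0^{-1/2}\big\|[\mathbf 1-mt-\tau g]_+\big\|-N_0^{-1/2}\,h\cdot z\Big]_+ .$$

The first term converges to $\mathcal F(m,\tau)$. The largest value of $N_0^{-1/2}h\cdot z$, for given $\rho$ and allowed $v$ with $\|v\|\le n$, converges to $\rho+L(n)$, by Lagrange duality and the law of large numbers. Both limits are uniform on compact sets because the functions are uniformly Lipschitz with high probability.

The function $\mathcal F$ is convex and even in $\tau$, hence nondecreasing for $\tau\ge0$, and $L$ is concave. Equation (3.9) is therefore a strictly convex program with a unique minimizer.

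Fix a cost slightly above its optimal value. Below capacity there is a strictly feasible point of smaller cost. The second comparison inequality then shows that Eq. (3.8) has a feasible point within this cost, with probability tending to one.

Now consider points within this cost whose $(m,\rho,n)$ lie at least $\varepsilon$ from the minimizer. If the cost is close enough to optimal, compactness and uniqueness show that $\mathcal F-\rho-L$ has a positive lower bound on them. The first inequality then shows that none of them is feasible. This proves convergence.

For the slack SVM, $v$ is replaced by a slack vector of norm $n\sqrt{N_0}$. It does not multiply $G$, and it reduces the first term by $n$ at best, until that term vanishes. The same proof gives $\tau=\rho$ and $L(n)=n$.

### 2. The saddle point

Let $\Lambda$ be the multiplier of the constraint in Eq. (3.9), with the objective halved. It is positive because the origin is infeasible. Define

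$$A=[1-mt-\tau g]_+,\qquad A_2=\langle A^2\rangle^{1/2}>0,\qquad p=\Pr(A>0).$$

Integration by parts gives $\langle gA\rangle=-\tau p$. The derivative of the Lagrangian with respect to $\rho$ is $-\Lambda$ at $\rho=0$, so $\rho>0$. Stationarity in $m$ and $\rho$ gives

$$m=\Lambda\sqrt{\alpha_0}\,\frac{\langle tA\rangle}{A_2},\qquad\rho\Big(1+\Lambda\sqrt{\alpha_0}\,\frac p{A_2}\Big)=\Lambda.$$

Eliminating $\Lambda$,

$$\gamma\equiv\frac m\rho=\sqrt{\alpha_0}\,\frac{\langle tA\rangle+mp}{A_2}=\sqrt{\alpha_0}\,\frac{\langle(t-\gamma'g)A\rangle}{A_2},\qquad\gamma'=\frac m\tau. \tag{C1}$$

We may assume $m>0$, since otherwise $R\le0$. Then $R^2=\gamma^2/(1+\gamma^2)$. Set $q'=\gamma'^2/(1+\gamma'^2)$. Since $\gamma'\le\gamma$, Eq. (B5) gives $0<q'\le R^2\le q$.

With $U$ as in Eq. (3.10), we have $t-\gamma'g=(t-U)/(1-q')$. Equation (B3), which holds for any $q'$, gives $\langle t-\gamma'g\,|\,U\rangle=\psi_{q'}(U)$. Moreover $A$ is a positive multiple of $[\kappa'-U]_+$ for some $\kappa'>0$. Equation (C1) therefore implies $\gamma^2\le\alpha_0I_H$, that is, $R\le R_H$.

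### 3. Strictness of the gap

We show that $I_H<I(q)$, following the Fisher information approach of Ref. [15].

First, $I$ is strictly increasing. For $q''<q'$, write $\omega'\sim\mathcal N(0,q')$ as $\omega''\sim\mathcal N(0,q'')$ plus an independent Gaussian. Then

$$\psi_{q''}(y\omega'')=\langle\psi_{q'}(y\omega')\,|\,y,\omega''\rangle.$$

Jensen's inequality for the square is strict here because $\psi_{q'}$ is not constant.

By the Cauchy–Schwarz inequality, the ratio in Eq. (3.10) is at most $I(q')$. For $q'\le q/2$ it is thus at most $I(q/2)<I(q)$.

On $q'\in[q/2,q]$ the ratio extends continuously to $\kappa'\in[0,\infty]$, with the normalized function $[\kappa'-U]_+$ tending to a constant as $\kappa'\to\infty$. Equality in Cauchy–Schwarz would require $\psi_{q'}$ either to vanish on a half-line or to be constant. Both are impossible, since $\psi_{q'}$ is positive and tends to zero. By compactness, $I_H<I(q)$.

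Equation (2.4) now gives $R_H^2<q$. This proves Theorems 3 and 4(ii). ∎

## Appendix D: Noise with sharp edges

Let $\epsilon'$ be uniform on $[-1,1]$ and $\eta\le1$. All constants here are absolute. The density in Eq. (B6) lies between a positive constant and $1/2$, so $E_g(R)-E_{\min}$ is within constant factors of $1-R$.

For the students of Theorem 3 we may again assume $m>0$. Jensen's inequality in $g$ gives $A_2\ge m\langle[-t]_+^2\rangle^{1/2}$, and $\langle tA\rangle\le A_2$ because $\langle t^2\rangle=1$. Equation (C1) then gives

$$\gamma\le\sqrt{\alpha_0}\,\big(1+\langle[-t]_+^2\rangle^{-1/2}\big).$$

The density of $t$ is $2\phi(t)\Pr(\epsilon<t)$, which is at least $\phi(t)/4$ on $[-1/2,0]$. Hence $\gamma^2\le C\alpha_0$. Since $1-R\ge1/[2(1+\gamma^2)]$, the first bound in Eq. (4.1) follows.

For the second bound, Eq. (2.4) gives $1-q\le1/(\alpha_0I(q))\le1/(\alpha_0I(0))\le C/\alpha_0$. For large $\alpha_0$ and small $\eta$ we therefore have $q\ge1/2$ and

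$$\varsigma^2\equiv1-q+\eta^2\le C(\eta^2+\alpha_0^{-1})<1.$$

The function $Z_q$ is the distribution function of $\epsilon'+\varsigma\zeta$. For $\omega\in[\varsigma-1,0]$,

$$Z_q'(\omega)\ge\tfrac12\Pr(|\zeta|<1)\ge\tfrac13,\qquad Z_q(\omega)\le\tfrac12(1+\omega+\varsigma)\le1+\omega.$$

The $\mathcal N(0,q)$ density is bounded below on $[-1,0]$, so

$$I(q)\ge C^{-1}\int_{\varsigma-1}^0\frac{d\omega}{1+\omega}=C^{-1}\log\frac1\varsigma.$$

Combining this with $1-\sqrt q\le1/(\alpha_0I(q))$ proves Theorem 4(iii). ∎
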